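# A short proof of the Larson–Sweedler theorem for Hopf $\mathcal V$-categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buckley, Fieremans, Vasilakopoulou and Vercruysse extended the Larson–Sweedler theorem to Hopf categories enriched in a braided monoidal category. We give a short, self-contained proof of their full theorem. The main step computes the invariants of one module in two ways. The proof uses no Hopf modules, and it does not use that the antipode is invertible or an anti-homomorphism. The base category need not be closed or complete.

## 1. Introduction

We prove the following theorem. The terms are defined in §2, and those for item (v) in §5.

**Theorem.** *Let $\mathcal V$ be any braided monoidal category and $A$ a locally rigid semi-Hopf $\mathcal V$-category. The following are equivalent.*

- (i$_\ell$) *$A$ is Hopf and has a non-singular left integral family.*
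- (i$_r$) *$A$ is Hopf and has a non-singular right integral family.*
- (ii) *$A$ has a non-singular left integral family and a non-singular right integral family.*
- (iii) *$A$ is Hopf and Frobenius.*
- (iv$_\ell$) *$A$ is Hopf and $\int^\ell_{A,y}\cong I$ for all objects $y$.*
- (iv$_r$) *$A$ is Hopf and $\int^r_{A,y}\cong I$ for all objects $y$.*
- (v) *Any one of the six corresponding statements for the dual opcategory $A^{*,\mathrm{op}}$.*

This is [BFVV, Theorem 4.17]. Item (vi) there is the left–right interchange, which we have written out.

### Previous work

The one-object case is due to Larson and Sweedler [LS] over principal ideal domains, and to Pareigis [P] over commutative rings. Integrals for Hopf monoids in braided categories were treated, by means of Hopf modules, by Bespalov, Kerler, Lyubashenko and Turaev [BKLT] and by Takeuchi [T]. Another one-object approach constructs integrals by the trace formulas of Kuperberg and Van Daele (see [KR]). Collins and Duncan [CD] use such a formula in symmetric monoidal categories.

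The only proof of the many-object theorem that I know is the one in [BFVV]. It depends on:

- the fundamental theorems for Hopf modules and for Hopf opmodules (2.24 and 2.27 there);
- four Hopf (op)module structures on $A$ and its dual (2.22), and the identification of integrals with coinvariants (4.10);
- the anti-homomorphism properties and the invertibility of the antipode (2.10, 2.25);
- the descriptions of Frobenius categories by Casimir families and by dual modules (3.6, 3.12);
- several results converting between left integrals, right integrals and Casimir families (4.2, 4.5, 4.6, 4.9).

### What is new

The contribution is a proof that does without this machinery. Fix an object $y$, and put $H=A_{yy}$. The tensor product of the free module $A_{-,y}$ and the cofree module $A_{y,-}^*$ is both free and cofree. Comparing the two resulting descriptions of its invariants gives, in effect,
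$$\textstyle\int^\ell_{A,y}\otimes H^*\cong H .$$
When $\int^\ell_{A,y}\cong I$, this isomorphism is the very map that appears in the definition of non-singularity. This proves the hard implication.

We then close the cycle (iv$_\ell$) ⇒ (i$_\ell$) ⇒ (iii) ⇒ (iv$_\ell$) using left integrals only. Since (iii) is left–right symmetric, integrals never have to be transported along the antipode. No limits or internal homs are needed. We take for granted only elementary facts about duals and tensor products of modules, which are stated below.

Several ingredients are borrowed. Applying the tensor identity to a regular representation tensored with its dual is a known device for finite group schemes [J, Part I, Ch. 8] and for stably dualizable groups [R, §3.1]. The formulas for the Frobenius cocomposition and for the antipode in §4 are classical, and also appear in [BFVV].

## 2. Definitions

Let $(\mathcal V,\otimes,I,c)$ be a braided monoidal category, which we may take to be strict. We write $1$ for identity morphisms and omit indices that are determined by the context.

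### Duals

A pairing $\beta:Q\otimes P\to I$ and a copairing $\gamma:I\to P\otimes Q$ are *inverse* if
$$(\beta\otimes1)(1\otimes\gamma)=1_Q,\qquad (1\otimes\beta)(\gamma\otimes1)=1_P. \tag{1}$$
Each is then called *perfect*. A dual of $P$ is an object $P^*$ with a perfect pairing $\mathrm{ev}:P^*\otimes P\to I$. We use three standard facts.

**(D1)** If $\beta$ satisfies the first equation in (1) and $\beta'$ the second, for the same $\gamma$, then $\beta=\beta'$. Indeed, both equal $(\beta\otimes\beta')(1\otimes\gamma\otimes1)$.

**(D2)** A perfect $\beta$ gives bijections
$$\mathcal V(K,P\otimes U)\cong\mathcal V(Q\otimes K,U),\qquad \mathcal V(K,U\otimes Q)\cong\mathcal V(K\otimes P,U),$$
sending $F$ to $(\beta\otimes1)(1\otimes F)$ and to $(1\otimes\beta)(F\otimes1)$ respectively.

**(D3)** The pairing $\mathrm{ev}'=\mathrm{ev}\circ c:P\otimes P^*\to I$ is also perfect [JS, §7].

### Semi-Hopf categories

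A *semi-Hopf $\mathcal V$-category* $A$ consists of a set of objects, comonoids $(A_{xy},\delta,\varepsilon)$, and comonoid maps
$$m:A_{xy}\otimes A_{yz}\to A_{xz},\qquad j:I\to A_{xx},$$
satisfying associativity and unitality. In particular
$$\delta m=(m\otimes m)(1\otimes c\otimes1)(\delta\otimes\delta). \tag{2}$$
It is *locally rigid* if every $A_{xy}$ has a dual. We assume this throughout.

We use the notation $m(a\otimes b)=ab$ and $\delta(a)=a_1\otimes a_2$ **only to abbreviate composites without crossings**. The letters name tensor factors and are never permuted. For example, $a\otimes b\mapsto a_1\otimes a_2b$ means $(1\otimes m)(\delta\otimes1)$. Every use of the braiding is written explicitly.

The category $A$ is *Hopf* if there are maps $s:A_{xy}\to A_{yx}$ with
$$a_1s(a_2)=\varepsilon(a)j_x,\qquad s(a_1)a_2=\varepsilon(a)j_y. \tag{3}$$
Taking $a=j$ gives $sj=j$.

It is *Frobenius* if there are coassociative maps $d_{xyz}:A_{xz}\to A_{xy}\otimes A_{yz}$ with counits $\nu_x:A_{xx}\to I$ such that
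$$d(ab)=a\,d(b)=d(a)\,b. \tag{4}$$
Here $a$ multiplies the first factor of $d(b)$, and $b$ the second factor of $d(a)$.

### Integrals

For $K\in\mathcal V$, a *$K$-based left integral at $y$* is a family $(\tau_x:K\to A_{xy})_x$ such that
$$m(1\otimes\tau_x)=\varepsilon\otimes\tau_w:\ A_{wx}\otimes K\to A_{wy}\qquad\text{for all }w,x.$$
These families are exactly the cones on the diagram whose limit is $\int^\ell_{A,y}$ in [BFVV, Definition 4.7].

Thus $\int^\ell_{A,y}\cong I$ says that some $I$-based left integral $t$ at $y$ is *universal*: every $K$-based one equals $t\circ\kappa$ for a unique $\kappa:K\to I$. We take this as the meaning of (iv$_\ell$) for arbitrary $\mathcal V$.

A *left integral family* $t=(t_{xy})$ is a choice of an $I$-based left integral $(t_{xy})_x$ at each $y$. Right integrals are defined symmetrically.

A left or right integral family is *non-singular* if, for every $y$, the maps
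$$p=(\mathrm{ev}\otimes1)(1\otimes\delta t_{yy}),\qquad q=(1\otimes\mathrm{ev}')(\delta t_{yy}\otimes1)$$
from $A_{yy}^*$ to $A_{yy}$ are split epimorphisms.

By (D2), sections of $p$ correspond to solutions $\beta$ of the first equation in (1) for $\gamma=\delta t_{yy}$. Likewise, sections of $q$ correspond to solutions of the second. So by (D1),
$$t\text{ is non-singular}\iff\text{every }\delta t_{yy}\text{ is perfect}. \tag{5}$$
It suffices that every $q$ be invertible, because $\delta t_{yy}=(q\otimes1)\,\mathrm{coev}'$, where $\mathrm{coev}'$ is the copairing inverse to $\mathrm{ev}'$.

### Mirror symmetry

Reverse the tensor product of $\mathcal V$, give it the braiding $c^{\mathrm{rev}}_{P,Q}=c_{Q,P}$, and put $A^{\mathrm{rev}}_{xy}=A_{yx}$ with the same structure maps. The result is again a semi-Hopf category, and it is locally rigid by (D3).

This operation preserves the Hopf and Frobenius properties. It exchanges left and right integrals, and by (5) it preserves non-singularity. Hence every result below has a mirror image.

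## 3. Computing invariants in two ways

A *module* $M$ is a family of objects $M_x$ with associative, unital actions $\rho:A_{wx}\otimes M_x\to M_w$. As for a bimonoid, modules form a monoidal category, with $(M\otimes N)_x=M_x\otimes N_x$ and action
$$(\rho\otimes\rho)(1\otimes c\otimes1)(\delta\otimes1\otimes1). \tag{6}$$

We regard each object $U$ of $\mathcal V$ as a constant module with trivial action $\varepsilon\otimes1$. The action on $M\otimes U$ is then $\rho\otimes1$. For $K\in\mathcal V$, let $\operatorname{Inv}(K,M)$ be the set of module maps $K\to M$.

Fix an object $y$. Put $H=A_{yy}$, and let $L=L^y$ be the module with $L_x=A_{xy}$ and action $m$. Then $\operatorname{Inv}(K,L)$ is the set of $K$-based left integrals at $y$. Since $m$ is a comonoid map, $\delta:L\to L\otimes L$ and $\varepsilon:L\to I$ are module maps.

Say that a module $N$ is *cofree via* $\pi:N_y\to U$ if
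$$\Gamma:\mathcal V(K,N_x)\to\mathcal V(A_{yx}\otimes K,U),\qquad \Gamma(F)=\pi\rho(1\otimes F),$$
is bijective for all $x$ and $K$.

**Lemma 1.** *If $N$ is cofree via $\pi:N_y\to U$, then $F\mapsto\pi F_y$ is a bijection $\operatorname{Inv}(K,N)\to\mathcal V(K,U)$.*

*Proof.* Let $g:K\to U$. A module map $F$ with $\pi F_y=g$ must satisfy $\Gamma(F_x)=\varepsilon\otimes g$ for all $x$. Exactly one family $(F_x)$ satisfies these equations. Inserting $j$ shows that this family has $\pi F_y=g$. For $b$ in $A_{yw}$ and $a$ in $A_{wx}$,
$$\pi\big(b\,(aF_x(k))\big)=\varepsilon(ba)\,g(k)=\pi\big(b\,(\varepsilon(a)F_w(k))\big).$$
Injectivity of $\Gamma$ gives $aF_x(k)=\varepsilon(a)F_w(k)$, so the family is a module map. ∎

Call $\nu:A_{yy}\to I$ a *Frobenius form* if $\nu m:A_{yx}\otimes A_{xy}\to I$ is perfect for every $x$.

**Corollary 2.** *If $\nu:A_{yy}\to I$ is a Frobenius form, there is a universal left integral $t:I\to L$ at $y$ with $\nu t_y=1$.*

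*Proof.* By (D2), $L$ is cofree via $\nu$. So $\operatorname{Inv}(K,L)\cong\mathcal V(K,I)$, naturally in $K$. Let $t$ correspond to $1_I$. ∎

For the rest of this section let $A$ be Hopf. For any module $M$, define
$$W:L\otimes M_y\to L\otimes M,\qquad W(a\otimes v)=a_1\otimes a_2v, \tag{7}$$
where $M_y$ carries the trivial action. By (6), $W(a\otimes v)=a\cdot(j\otimes v)$, so $W$ is a module map. By (3) it is invertible, with
$$W^{-1}(a\otimes v)=a_1\otimes s(a_2)v .$$

**Proposition 3.** *Let $A$ be Hopf, and give $H^*$ the trivial action. For every $K$, the map*
$$\Phi:\operatorname{Inv}(K,L\otimes H^*)\to\mathcal V(K,H),\qquad \Phi(F)=(1\otimes\mathrm{ev}')(\delta\otimes1)F_y,$$
*is bijective.*

*Proof.* Put $R_x=A_{yx}^*$. By (D2), the rule
$$\mathrm{ev}'(b\otimes af)=\mathrm{ev}'(ba\otimes f)$$
defines a module structure on $R$. Define $\pi:R_y\to I$ by $\pi(f)=\mathrm{ev}'(j\otimes f)$. Then $\pi\rho=\mathrm{ev}'$ on $A_{yx}\otimes R_x$.

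We claim that $L\otimes R$ is cofree via $1\otimes\pi:H\otimes R_y\to H$. Given $F:K\to L_x\otimes R_x$, put
$$\widetilde F=(1\otimes\mathrm{ev}')(c\otimes1)(1\otimes F):\ A_{yx}\otimes K\to A_{xy}.$$
By naturality of the braiding, $\widetilde F=(\mathrm{ev}'\otimes1)(1\otimes c_{R_x,L_x}^{-1}F)$. So $F\mapsto\widetilde F$ is bijective by (D2). By (6),
$$\Gamma(F)=(m\otimes\mathrm{ev}')(1\otimes c\otimes1)(\delta\otimes F)=m(1\otimes\widetilde F)(\delta\otimes1).$$
The map
$$\mathcal V(A_{yx}\otimes K,A_{xy})\to\mathcal V(A_{yx}\otimes K,H),\qquad G\mapsto m(1\otimes G)(\delta\otimes1),$$
is also bijective: by (3), its inverse is $G\mapsto m(s\otimes G)(\delta\otimes1)$. This proves the claim.

Now (7) for $M=R$, followed by Lemma 1, gives bijections
$$\operatorname{Inv}(K,L\otimes H^*)\cong\operatorname{Inv}(K,L\otimes R)\cong\mathcal V(K,H).$$
Their composite sends $F$ to $(1\otimes\pi\rho)(\delta\otimes1)F_y=\Phi(F)$. ∎

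## 4. Equivalence of (i)–(iv)

### Step 1: (iv$_\ell$) ⇒ (i$_\ell$)

Let $t:I\to L$ be a universal left integral at $y$. By (D2) and universality,
$$\mathcal V(K,H^*)\cong\mathcal V(K\otimes H,I)\cong\operatorname{Inv}(K\otimes H,L)\cong\operatorname{Inv}(K,L\otimes H^*).$$
The composite sends $f$ to $t\otimes f$, and $\Phi(t\otimes f)=qf$.

By Proposition 3, $f\mapsto qf$ is therefore a bijection $\mathcal V(K,H^*)\to\mathcal V(K,H)$ for every $K$. So $q$ is invertible. Choosing such a $t$ at each $y$ gives a non-singular left integral family.

### Step 2: (i$_\ell$) ⇒ (iii)

Let $t$ be a non-singular left integral family. Inserting $j$ into the first equation of (1) for $\delta t_{yy}$ gives maps $\lambda_y:A_{yy}\to I$ with
$$(\lambda_y\otimes1)\,\delta t_{yy}=j. \tag{8}$$

Fix $y$ and consider the module maps
$$\gamma=\delta t_{-,y}:I\to L\otimes L,\qquad \beta=(\varepsilon\otimes\lambda_y)W^{-1}:L\otimes L\to I.$$
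Explicitly, $\beta(a\otimes b)=\lambda_y(s(a)b)$. The two composites in (1) are module endomorphisms of $L$. Such an endomorphism $Z$ satisfies $Z(a)=aZ(j)$, so it is the identity as soon as it fixes $j$.

The first composite fixes $j$ by (8), so it is the identity. Since $\gamma_y$ is perfect, (D1) shows that $\beta_y$ is its inverse. Hence the second composite also fixes $j$ and is the identity. That is, for all $x$ and with $t=t_{xy}$,
$$t_1\,\lambda_y(s(t_2)a)=a\qquad\text{on }A_{xy}. \tag{9}$$

Now define, again with $t=t_{xy}$,
$$d_{xyz}(a)=t_1\otimes s(t_2)a .$$
We check the Frobenius axioms, with counits $\lambda_x$.

- *Equation (4).* The map $d_{xyz}$ is the $x$-component of the module map
$$L^z\xrightarrow{\,t_{-,y}\otimes1\,}L^y\otimes L^z\xrightarrow{\,W^{-1}\,}L^y\otimes A_{yz},$$
so $d(ab)=a\,d(b)$. Associativity gives $d(ab)=d(a)\,b$.
- *Counit laws.* By (8), $(\lambda_x\otimes1)d_{xxz}(a)=s(j)a=a$. The other counit law is (9).
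- *Coassociativity.* By (4),
$$(1\otimes d_{yzw})d_{xyw}(a)=t_1\otimes s(t_2)\,d_{xzw}(a)=(d_{xyz}\otimes1)d_{xzw}(a).$$

### Step 3: (iii) ⇒ (iv$_\ell$)

Let $(d,\nu)$ be a Frobenius structure. Take $\beta=\nu_ym:A_{yx}\otimes A_{xy}\to I$ and $\gamma=d_{xyx}j$. By (4), the two composites in (1) are $(\nu_y\otimes1)d_{yyx}$ and $(1\otimes\nu_y)d_{xyy}$, and both are identities. So $\nu_y$ is a Frobenius form, and Corollary 2 applies.

Steps 1–3 and their mirror images show that (i$_\ell$), (i$_r$), (iii), (iv$_\ell$) and (iv$_r$) are equivalent. Consequently they imply (ii).

### Step 4: (ii) ⇒ (i$_\ell$)

We must construct an antipode. Inserting $j$ into the second equation of (1) shows that (ii) implies the following condition and its mirror image:

$(\dagger)$ *There are a left integral family $t$ and maps $\mu_x:A_{xx}\to I$ with $(1\otimes\mu_x)\,\delta t_{xx}=j$.*

We use only these two conditions. Define
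$$s=(1\otimes\mu_xm)(c\otimes1)(1\otimes\delta t_{yx}):\ A_{xy}\to A_{yx}.$$
By (2) and the integral property,
$$
\begin{aligned}
m(1\otimes s)\delta&=(m\otimes\mu_xm)(1\otimes c\otimes1)(\delta\otimes\delta t_{yx})\\
&=(1\otimes\mu_x)\,\delta\,m(1\otimes t_{yx})\\
&=(1\otimes\mu_x)\,\delta\,t_{xx}\,\varepsilon=j\varepsilon .
\end{aligned}
$$
The mirror argument gives $s':A_{xy}\to A_{yx}$ with $s'(a_1)a_2=\varepsilon(a)j$. Then
$$s'(a)=s'(a_1)\,a_2\,s(a_3)=s(a),$$
so $s$ satisfies both equations in (3). This proves the equivalence of (i)–(iv).

## 5. The dual statements

Transposition $f\mapsto f^*$ is fully faithful on objects with duals. It reverses composition and tensor order, and it respects the braiding and perfectness. The dual opcategory $C=A^{*,\mathrm{op}}$ has $C_{xy}=A_{yx}^*$, and its structure maps are the transposes of those of $A$.

Transposing the axioms shows that $C$ is Hopf, or Frobenius, exactly when $A$ is. Each $C_{yy}$ is a bimonoid with a dual in $\mathcal V$. By [BFVV, Definition 4.8], $\int^\ell_{C,y}$ and $\int^r_{C,y}$ are the integral spaces of this bimonoid.

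An *integral family of $C$* is thus a family of integrals $\varphi_y^*:I\to C_{yy}$. In terms of $\varphi_y:A_{yy}\to I$, the conditions are
$$(\varphi_y\otimes1)\delta=j\varphi_y\quad\text{(left)},\qquad (1\otimes\varphi_y)\delta=j\varphi_y\quad\text{(right)}.$$

Non-singularity for opcategories is left implicit in [BFVV]. In analogy with (5), we require the cocomposites $I\to C_{yy}\to C_{yx}\otimes C_{xy}$ to be perfect for all $x,y$. Equivalently, every $\varphi_y$ is a Frobenius form. Remark 1 below treats the other possible readings.

We mark the statements for $C$ with a star. We have just seen that (iii$^*$) ⇔ (iii). It remains to prove, on either side,
$$\text{(i)–(iv)}\ \Rightarrow\ (\mathrm{ii}^*)\ \Rightarrow\ (\mathrm{i}^*)\ \Rightarrow\ (\mathrm{iv}^*)\ \Rightarrow\ (\mathrm{iv}_\ell).$$

**(i)–(iv) ⇒ (ii$^*$).** The maps $\lambda_y$ of Step 2 are Frobenius forms by Step 3. By coassociativity and (8),
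$$\big((\lambda_y\otimes1)\delta\otimes1\big)\,\delta t_{yy}=\delta j=j\otimes j=(j\lambda_y\otimes1)\,\delta t_{yy}.$$
Since $\delta t_{yy}$ is perfect, $(\lambda_y\otimes1)\delta=j\lambda_y$. So $\lambda$ gives a non-singular left integral family of $C$. The mirror argument gives a right one.

**(ii$^*$) ⇒ (i$^*$).** Let $\mu$ give a non-singular right integral family of $C$. Corollary 2, which needs no antipode, gives a left integral family $t$ of $A$ with $\mu_yt_{yy}=1$. Then
$$(1\otimes\mu_y)\,\delta t_{yy}=j\mu_yt_{yy}=j,$$
so $(\dagger)$ holds. Its mirror image follows in the same way from the left integral family of $C$. By Step 4, $A$ is Hopf, and hence so is $C$.

**(i$^*$) ⇒ (iv$^*$).** Apply §4 to each Hopf monoid $C_{yy}$, viewed as a category with one object.

**(iv$^*$) ⇒ (iv$_\ell$).** Fix $y$. By §4, the Hopf monoid $C_{yy}=H^*$ has a non-singular integral $\varphi^*$. Thus $\varphi m:H\otimes H\to I$ is perfect. By Corollary 2, the one-object category $H$ has a universal $I$-based left integral.

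To pass from $H$ to $A$, consider the restriction map
$$\operatorname{Inv}_A(K,L\otimes U)\to\operatorname{Inv}_H(K,H\otimes U),\qquad F\mapsto F_y,$$
which is natural in $K,U\in\mathcal V$. For $U=H^*$ it is bijective, because it commutes with the bijections $\Phi$ of Proposition 3 for $A$ and for $H$.

Since $\varepsilon j=1$, the object $I$ is a retract of $H^*$. A retract of a bijection is a bijection, so restriction is bijective for $U=I$ as well. Hence $A$ has a universal $I$-based left integral at $y$.

This completes the proof of the Theorem. ∎

## 6. Remarks

**1. Other readings of (v).** One could require perfectness of the cocomposites only for $x=y$. The resulting version of (i$^*$) is still equivalent to the other conditions, since the proof of (i$^*$) ⇒ (iv$^*$) uses only the diagonal.

The resulting version of (ii$^*$) is too weak. The linearized arrow category over a field $k$, with $A_{xx}=A_{xy}=A_{yy}=k$ and $A_{yx}=0$, satisfies it but has no antipode.

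One could also read (v) as statements (i)–(iv) for the $\mathcal V^{\mathrm{op}}$-category $C$. That reading follows from §4 applied in $\mathcal V^{\mathrm{op}}$, together with (iii$^*$) ⇔ (iii).

**2. By-products.** Assume the conditions of the Theorem, and let $t$ be a non-singular left integral family. Step 2 shows that $\delta t_{xy}$ is perfect for all $x,y$, and not only for $x=y$. Step 3 shows that $(1\otimes s)\,\delta t_{xy}=d_{xyx}j$ is perfect too. By uniqueness of duals, every $s:A_{xy}\to A_{yx}$ is invertible.
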